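\documentclass[10pt,a4paper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[left=2.75cm,right=2.75cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{W}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Bk}{\mathcal{B}_k}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
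\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Divergence-free extensions by mollification]{A short proof of the extension theorems\\ for divergence-free fields in $\Leb^1$ and $\Sob^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Gmeineder \& Schiffer} proved that divergence-free fields of class $\Leb^1$ or $\Sob^{1,1}$ on a bounded Lipschitz domain extend, linearly and boundedly, to divergence-free fields on a neighbourhood of its closure. We give a short proof of both theorems with a single operator. It is a limit of mollifiers which preserve the constraint and whose radius grows with the distance from the domain. The mollified fields are smooth across the boundary, so that no matching condition has to be checked there. The proof covers $\Sob^{m,p}$ for all integers $m\geq 0$ and all $1\leq p\leq\infty$. It also yields the global extension for convex domains and applies to differential forms.
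\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aims and scope}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Integrable vector fields on $\Omega$ can be extended by zero, and Sobolev fields can be extended by \textsc{Stein}'s operator \cite{Stein}. Neither procedure keeps a field divergence-free, or \emph{solenoidal}. One therefore asks for an open set $\Omega'\Supset\Omega$ and a bounded linear extension operator $\E$ such that
\begin{equation}\label{eq:constraint}
\diver u=0\ \text{ in }\mathscr{D}'(\Omega)\quad\Longrightarrow\quad \diver \E u=0\ \text{ in }\mathscr{D}'(\Omega').
\end{equation}
The exponents $p=1$ and $p=\infty$ are the delicate ones, because singular integral estimates fail there. \textsc{Gmeineder \& Schiffer} \cite{GS} constructed such operators on $\Leb^1$ and on $\Sob^{1,1}$. The aim of this paper is to obtain their theorems by a much shorter argument, which uses textbook tools only.

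\subsection{Context and previous results}
We first review the available methods, and then name the ideas that we borrow.

\textbullet\; For $1<p<\infty$, \textsc{Kato} et al.\ \cite{KMPT} extend solenoidal fields by solving a boundary value problem in the complement of $\Omega$. Recently, \textsc{Licht} \cite{Licht26} constructed extension operators which commute with the exterior derivative on a wide scale of function spaces. His proof combines regularised Poincar\'e operators, a universal scalar extension and sheaf theory, and its Sobolev bounds again require $1<p<\infty$.

\textbullet\; The proof in \cite{GS} reflects Whitney cubes and integrates the field over curvilinear simplices. These are built from a bi-Lipschitz smoothing of $\Omega$ and a collar. In $\Leb^1$, an inductive integration by parts and a density theorem for solenoidal fields show that no divergence is created on $\partial\Omega$. In $\Sob^{1,1}$, a different operator with $n-1$ correctors is used. We know of no other proof in the $\Sob^{1,1}$-case.

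\textbullet\; For Lebesgue spaces alone, numerical analysis offers an older route: one pulls the field back along a bi-Lipschitz reflection across $\partial\Omega$, see \textsc{Sch\"oberl} \cite{Schoeberl} and \textsc{Licht} \cite{Licht19}. This needs a two-sided bi-Lipschitz collar, the chain rule for rough forms under bi-Lipschitz maps, and a separate argument at $\partial\Omega$. The resulting operator does not preserve $\Sob^{1,1}$. \textsc{Hiptmair, Li \& Zou} \cite{HLZ} retain Sobolev regularity by averaging pullbacks in the manner of \textsc{Stein}. Their operator commutes with the exterior derivative on Lipschitz epigraphs (see also \cite{BG}), but this property is lost when local extensions are patched together on a bounded domain.

Our construction is closest to \cite{HLZ} and to the commuting mollifiers of \textsc{Ern \& Guermond} \cite{EG}, who follow \textsc{Sch\"oberl} and shift the mollifier along a transversal vector field. Inside $\Omega$, the operators of Definition \ref{def:Ekt} are exactly of their type. Commuting mollifiers of variable radius appear in \textsc{Christiansen \& Winther} \cite{CW}, and polynomial preserving versions in \textsc{Christiansen} \cite{Chr}. Extending scalar functions by mollifiers of variable radius is the method of \textsc{Burenkov} \cite{Bur}, and finite combinations of reflections go back to \textsc{Lichtenstein} and \textsc{Hestenes} \cite{Hes}.

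What we add is the observation that these devices together solve \eqref{eq:constraint} at the endpoint exponents, and that all work at the boundary disappears if the radius is kept positive until the last step. We need no Whitney cubes, collars, simplices, correctors, bi-Lipschitz changes of variables or density theorems for solenoidal fields.

\section{Main results and strategy of proof}
Throughout, $n\geq2$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain.

\subsection{First main theorem: $\Leb^1$-extension}
The following statement contains \cite[Thm.~2.1]{GS} and its $\Leb^p$-versions.

\begin{theorem}[$\Leb^1$-case]\label{thm:L1}
There are a bounded open set $\Omega'\Supset\Omega$ and a linear operator $\E\colon\Leb^1(\Omega;\R^n)\to\Leb^1(\Omega';\R^n)$ with the following properties:
\begin{enumerate}
\item\label{it:ext} $\E u=u$ a.e.\ in $\Omega$, and $\E u$ is smooth in $\Omega'\setminus\overline\Omega$;
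\item\label{it:Lp} $\|\E u\|_{\Leb^p(\Omega')}\leq c\,\|u\|_{\Leb^p(\Omega)}$ for all $1\leq p\leq\infty$;
\item\label{it:div} $\diver u=0$ in $\mathscr{D}'(\Omega)$ implies $\diver\E u=0$ in $\mathscr{D}'(\Omega')$.
\end{enumerate}
\end{theorem}

\subsection{Second main theorem: $\Sob^{1,1}$-extension}
The case $M=m=p=1$ of the next result gives \cite[Thm.~2.3]{GS}. Higher orders are sketched in \cite[Sec.~7.4]{GS}; here they require no additional argument.

\begin{theorem}[Sobolev case]\label{thm:Sob}
Let $M\in\N$. With the same set $\Omega'$, the operator of Theorem \ref{thm:L1} can be chosen such that, for all $1\leq m\leq M$ and $1\leq p\leq\infty$, it maps $\Sob^{m,p}(\Omega;\R^n)$ to $\Sob^{m,p}(\Omega';\R^n)$ and
\begin{equation}\label{eq:Sob}
\|\D^m\E u\|_{\Leb^p(\Omega')}\leq c\,\|\D^m u\|_{\Leb^p(\Omega)}.
\end{equation}
\end{theorem}

\subsection{Global extension}
Let $O_0,\dots,O_J$ be the components of $\R^n\setminus\overline\Omega$, with $O_0$ the unbounded one. For $1\leq j\leq J$, fix $y_j\in O_j$ and put $g_j(x):=(x-y_j)/|x-y_j|^n$. This field is solenoidal in $\Omega$, but its flux around the hole $O_j$ prevents a solenoidal extension to $\R^n$. As in \cite{KMPT,GS}, there is no further obstruction.

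\begin{theorem}[Global extension]\label{thm:global}
Let $M\in\N$. There are bounded linear functionals $\lambda_1,\dots,\lambda_J$ on $\Leb^1(\Omega;\R^n)$ and a linear operator $\widetilde\E$, bounded from $\Sob^{m,p}(\Omega;\R^n)$ to $\Sob^{m,p}(\R^n;\R^n)$ for all $0\leq m\leq M$ and $1\leq p\leq\infty$, such that $\widetilde\E u$ is supported in a fixed ball,
\[
\widetilde\E u=u-\sum_{j=1}^J\lambda_j(u)g_j\qquad\text{in }\Omega,
\]
and $\diver\widetilde\E u=0$ in $\mathscr{D}'(\R^n)$ whenever $u$ is solenoidal. If $\Omega$ is convex, then $J=0$ and $\widetilde\E$ is an extension operator.
\end{theorem}

\subsection{Strategy of proof}
The pullback along a smooth map preserves solenoidality, whether or not the map is injective. We pull back along
\[
x\longmapsto x+t\,r_k(x)\big(v(x)+z\big)
\]
and average over $z$ in the unit ball. Here $v$ points into $\Omega$, the parameter $t$ is close to $1$, and $r_k$ is a smooth function comparable to $\dist(\cdot,\Omega)+2^{-k}$.

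\subsubsection{Lebesgue spaces}
These maps send all of $\Omega'$ into a compact subset of $\Omega$. The averaged field is therefore smooth and solenoidal in all of $\Omega'$. Fubini's theorem bounds it in $\Leb^1$ uniformly in $k$, and the limit $k\to\infty$ is an extension of $u$.

\subsubsection{Sobolev regularity}
The pullback of a polynomial field is a polynomial in $t$, and for $t=0$ it is the field itself. A fixed combination of finitely many values of $t$ thus reproduces polynomials. Poincar\'e's inequality on a single ball then bounds the derivatives.

\subsection{Structure of the paper}
Section \ref{sec:prelim} lists the classical tools, and Section \ref{sec:balls} constructs $v$ and $r_k$. Theorems \ref{thm:L1} and \ref{thm:Sob} are proved in Sections \ref{sec:L1} and \ref{sec:Sob}. Section \ref{sec:further} deduces Theorem \ref{thm:global} and treats differential forms.

\section{Preliminaries}\label{sec:prelim}

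\subsection{General notation}
We write $\ball_s(x)$ for the open ball of radius $s$ about $x$, and
\[
d(x):=\dist(x,\Omega).
\]
That $\Omega$ is Lipschitz means that near each boundary point, after a rigid motion, it coincides with $\{x_n<f(x')\}$ for a Lipschitz function $f$. In particular, $\partial\Omega$ is a null set and $\R^n\setminus\overline\Omega$ has finitely many components. Constants $c$ may depend on $\Omega$, on $M$ and on the order of the derivatives involved, but never on $u$, $x$, $t$ or $k$.

\subsection{Three classical tools}
For a smooth map $\Phi$ between open subsets of $\R^n$ and a vector field $u$, the \emph{pullback} is
\[
\Phi^*u:=\adj(\D\Phi)\,(u\circ\Phi).
\]
Here $\adj A$ is the transposed cofactor matrix, whose entries are polynomials of degree $n-1$ in $A$.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T:Piola} \emph{Piola's identity.} The columns of $\adj(\D\Phi)$ are divergence-free \cite[\S8.1.4]{Evans}. Since $A\adj A=(\det A)\Id$, the chain rule gives $\diver(\Phi^*u)=\det(\D\Phi)\,(\diver u)\circ\Phi$ for smooth $u$.
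\item\label{T:Poincare} \emph{Poincar\'e's inequality.} If $B$ is a ball of radius $s$ and $u\in\Sob^{m,1}(B;\R^n)$, there is a polynomial field $P$ of degree less than $m$ with $\int_B|u-P|\leq c\,s^m\int_B|\D^mu|$. To see this, let all derivatives of $u-P$ of order less than $m$ have mean zero, and iterate the case $m=1$ \cite[\S5.8.1]{Evans}.
\item\label{T:DP} \emph{The Dunford--Pettis theorem.} On a set of finite measure, a bounded and equi-integrable sequence in $\Leb^1$ has a weakly convergent subsequence \cite[Thm.~4.30]{Brezis}. Uniform $\Leb^p$-bounds pass to weak $\Leb^1$-limits, because closed $\Leb^p$-balls are convex and closed in $\Leb^1$.
\end{enumerate}

\section{Balls in Lipschitz domains}\label{sec:balls}
In this section we assign to each point near $\overline\Omega$ a ball inside $\Omega$ which depends smoothly on the point.

\subsection{An inward vector field}
Fields of the following kind are well known, cf.\ \cite{HMT}. We include the construction.

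\begin{lemma}\label{lem:field}
There are $v\in\Con_c^\infty(\R^n;\R^n)$ and $s_0\in(0,1]$ such that
\[
\ball_{3s}\big(x+s\,v(x)\big)\subset\Omega\qquad\text{whenever }0<s\leq s_0\text{ and }d(x)\leq s.
\]
\end{lemma}

\begin{proof}
For each $a\in\overline\Omega$ there are $R>0$ and $\xi\in\R^n$ with this property:
\begin{equation}\label{eq:cone}
\begin{gathered}
\text{if $y\in\overline\Omega$, $s>0$, $|z|\leq4$, and both $y$ and $y+s(\xi+z)$ lie in $\ball_{2R}(a)$,}\\
\text{then $y+s(\xi+z)\in\Omega$.}
\end{gathered}
\end{equation}
For $a\in\Omega$, take $\ball_{2R}(a)\subset\Omega$ and $\xi=0$. For $a\in\partial\Omega$, let $\Omega$ coincide with $\{x_n<f(x')\}$ in $\ball_{2R}(a)$ and take $\xi=-(5+4\operatorname{Lip}f)e_n$. The step $s(\xi+z)$ then lowers $x_n-f(x')$ by at least $s$.

Cover $\overline\Omega$ by finitely many of the balls $\ball_{R_i}(a_i)$, with vectors $\xi_i$. Choose $0\leq\theta_i\in\Con_c^\infty(\ball_{R_i}(a_i))$ with $\sum_i\theta_i=1$ near $\overline\Omega$, and put $v:=\sum_i\theta_i\xi_i$. Let $s_0\leq1$ be so small that $\sum_i\theta_i=1$ on $\{d\leq s_0\}$ and $s_0(5+\max_i|\xi_i|)\leq\min_iR_i$.

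Given $x$ and $s$ as in the statement, pick $y\in\overline\Omega$ with $|x-y|\leq s$. Every point of $\ball_{3s}(x+sv(x))$ has the form
\[
y+s\big(v(x)+z\big)=y+\sum_i s\,\theta_i(x)(\xi_i+z),\qquad |z|\leq4.
\]
Starting from $y$, add the terms with $\theta_i(x)\neq0$ one at a time. All points visited are within $\min_iR_i$ of $x$, so they lie in $\ball_{2R_i}(a_i)$ for each such $i$. By \eqref{eq:cone}, every step ends in $\Omega$.
\end{proof}

From now on, we fix
\[
\Omega':=\{d<s_0/4\},\qquad L:=2+\sup|v|,
\]
and $k$ ranges over the integers with $2^{-k}\leq s_0$.

\subsection{Smooth radii}
We use a truncated form of the regularised distance of \cite[Ch.~VI]{Stein}.

\begin{lemma}\label{lem:radii}
There are functions $r_k\in\Con^\infty(\Omega')$ such that
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} $\max\{d,2^{-k}\}\leq r_k\leq\max\{4d,2^{-k}\}\leq s_0$; in particular, $r_k=2^{-k}$ in $\Omega$;
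\item\label{R2} $|\D^\ell r_k|\leq c\,r_k^{1-\ell}$ for every $\ell\geq1$;
\item\label{R3} $r_j=r_k$ on the open set $\Omega'\cap\{d>2^{-k-1}\}$ for all $j\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_j$ be the mollification at scale $2^{-j-3}$ of the indicator of $\{d<\frac34 2^{-j}\}$. Then $0\leq\chi_j\leq1$, $\chi_j=1$ near $\{d\leq2^{-j-1}\}$, $\spt\chi_j\subset\{d<2^{-j}\}$ and $|\D^\ell\chi_j|\leq c\,2^{j\ell}$. Put
\[
r_k:=2-\sum_{j=0}^k2^{-j}\chi_j.
\]
If $d(x)\leq2^{-k-1}$, then $r_k=2^{-k}$ near $x$. Otherwise $2^{-i-1}<d(x)\leq2^{-i}$ for some $0\leq i\leq k$, and near $x$ we have $r_k=2^{1-i}-2^{-i}\chi_i\in[2^{-i},2^{1-i}]$. All three claims follow from these two formulas.
\end{proof}

\subsection{Averages over inner balls}
For $x\in\Omega'$ we define
\[
\Bk(x):=\ball_{2r_k(x)}\big(x+r_k(x)v(x)\big).
\]
By \ref{R1}, Lemma \ref{lem:field} applies with $s=r_k(x)$. Hence every $y\in\Bk(x)$ satisfies
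\begin{equation}\label{eq:ball}
y\in\Omega,\qquad\dist(y,\partial\Omega)\geq r_k(x)\geq2^{-k},\qquad|x-y|\leq L\,r_k(x).
\end{equation}
For an integrable, possibly vector-valued function $f$ on $\Omega$, we set $A_kf(x):=\fint_{\Bk(x)}|f|\dif y$.

\begin{lemma}\label{lem:average}
We have $\|A_kf\|_{\Leb^p(\Omega')}\leq c\,\|f\|_{\Leb^p(\Omega)}$ for all $1\leq p\leq\infty$. Moreover, for each $f\in\Leb^1(\Omega)$ the sequence $(A_kf)_k$ is equi-integrable.
\end{lemma}

\begin{proof}
Fix $y\in\Omega$, put $\delta:=\dist(y,\partial\Omega)$, and consider the points $x\in\Omega'$ with $y\in\Bk(x)$. If $x\in\Omega$, then $r_k(x)=2^{-k}$ and $|x-y|\leq L2^{-k}$. If $x\notin\Omega$, then $\delta\leq|x-y|$, so \eqref{eq:ball} gives $r_k(x)\geq\delta/L$ and $|x-y|\leq L\delta$. Therefore
\[
\int_{\{x\in\Omega'\colon y\in\Bk(x)\}}r_k(x)^{-n}\dif x\leq2^{kn}|\ball_{L2^{-k}}(y)|+(L/\delta)^n|\ball_{L\delta}(y)|\leq c.
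\]
Fubini's theorem now gives the bound for $p=1$, and Jensen's inequality gives it for $1<p<\infty$. The case $p=\infty$ is clear. Finally, splitting $|f|$ at a height $\lambda$, we obtain for measurable $S\subset\Omega'$
\[
\int_SA_kf\dif x\leq\lambda|S|+c\int_{\{|f|>\lambda\}}|f|\dif y.
\]
The right-hand side does not depend on $k$, and it is small if first $\lambda$ is large and then $|S|$ is small.
\end{proof}

\section{Divergence-free extensions in $\Leb^1$}\label{sec:L1}

\subsection{Definition of the mollifiers}
Fix $\rho\in\Con_c^\infty(\ball_1(0))$ with $\int\rho=1$. For $t\in I:=[1,1+\frac1L]$ and $|z|<1$, let
\[
\Phi^k_{t,z}(x):=x+t\,r_k(x)\big(v(x)+z\big),\qquad x\in\Omega'.
\]
Since $|(t-1)(v+z)+z|<2$, we have $\Phi^k_{t,z}(x)\in\Bk(x)\subset\Omega$.

\begin{definition}\label{def:Ekt}
For $u\in\Leb^1(\Omega;\R^n)$, $t\in I$ and $x\in\Omega'$, we put
\[
\E_k^tu(x):=\int_{\ball_1(0)}\rho(z)\,\big((\Phi^k_{t,z})^*u\big)(x)\dif z.
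\]
\end{definition}

Write $r=r_k$. Then $\D\Phi^k_{t,z}=\Id+t\,r\,\D v+t(v+z)\otimes\nabla r$. For fixed $x$, the affine substitution $y=\Phi^k_{t,z}(x)$ in the $z$-integral gives $\E_k^tu(x)=\int_\Omega K_k^t(x,y)u(y)\dif y$ with
\begin{equation}\label{eq:kernel}
K_k^t(x,y)=\frac{1}{(tr)^n}\,\rho\Big(\frac qt-v\Big)\adj\big(\Id+t\,r\,\D v+q\otimes\nabla r\big),\qquad q:=\frac{y-x}{r}.
\end{equation}
Here $r$, $v$ and their derivatives are evaluated at $x$. The kernel is smooth on $\Omega'\times\R^n$ and vanishes unless $y\in\Bk(x)$.

\begin{lemma}\label{lem:mollifier}
For $u\in\Leb^1(\Omega;\R^n)$, the field $\E_k^tu$ is smooth in $\Omega'$ and $|\E_k^tu|\leq c\,A_ku$. If $\diver u=0$ in $\mathscr{D}'(\Omega)$, then $\diver\E_k^tu=0$ in $\Omega'$.
\end{lemma}

\begin{proof}
Smoothness follows from that of the kernel. For $y\in\Bk(x)$ we have $|q|\leq L$, and $|\nabla r|\leq c$ by \ref{R2}. Thus $|K_k^t|\leq c\,r^{-n}$, which gives the bound.

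By \eqref{eq:ball}, $\E_k^t$ only uses values on the compact set $F:=\{y\in\Omega\colon\dist(y,\partial\Omega)\geq2^{-k}\}$. If $u$ is solenoidal, its standard mollifications $u_\varepsilon$ with $\varepsilon<2^{-k}$ are smooth and solenoidal near $F$. Integrating \ref{T:Piola} in $z$ gives $\diver\E_k^tu_\varepsilon=0$ in $\Omega'$. As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $\Leb^1(F)$, so $\E_k^tu_\varepsilon\to\E_k^tu$ uniformly. The claim follows.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Fix any $t\in I$. By Lemmas \ref{lem:average} and \ref{lem:mollifier},
\begin{equation}\label{eq:uniform}
\|\E_k^tu\|_{\Leb^p(\Omega')}\leq c\,\|u\|_{\Leb^p(\Omega)},\qquad1\leq p\leq\infty,
\end{equation}
and by \ref{R3},
\begin{equation}\label{eq:stationary}
\E_j^tu=\E_k^tu\quad\text{on }\Omega'\cap\{d>2^{-k-1}\}\text{ for all }j\geq k.
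\end{equation}
First let $u\in\Con_c(\Omega;\R^n)$. For $x\in\Omega$ we have $r_k=2^{-k}$ near $x$, so $\Phi^k_{t,z}(x)\to x$ and $\D\Phi^k_{t,z}(x)\to\Id$ uniformly in $z$. Hence $\E_k^tu(x)\to u(x)$. For $x\in\Omega'\setminus\overline\Omega$, the sequence $\E_k^tu(x)$ is eventually constant by \eqref{eq:stationary}. By dominated convergence, $\E_k^tu$ converges in $\Leb^1(\Omega')$ to a field that equals $u$ in $\Omega$.

Since $\Con_c(\Omega;\R^n)$ is dense in $\Leb^1(\Omega;\R^n)$ and \eqref{eq:uniform} is uniform in $k$, the same holds for every $u\in\Leb^1(\Omega;\R^n)$. We define
\[
\E^tu:=\lim_{k\to\infty}\E_k^tu\qquad\text{in }\Leb^1(\Omega';\R^n).
\]
This is a linear extension operator, and $\E^tu$ is smooth outside $\overline\Omega$ by \eqref{eq:stationary}. The bound \ref{it:Lp} follows from \eqref{eq:uniform}. Property \ref{it:div} follows from Lemma \ref{lem:mollifier}, since $\Leb^1$-limits of solenoidal fields are solenoidal. Thus $\E=\E^t$ proves the theorem.
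\end{proof}

\section{Divergence-free extensions in the Sobolev case}\label{sec:Sob}

\subsection{Definition of the extension operator}
Let $N:=n+M$, fix distinct $t_1,\dots,t_N\in I$, and put $\alpha_j:=\prod_{i\neq j}\frac{t_i}{t_i-t_j}$. By Lagrange interpolation,
\begin{equation}\label{eq:Lagrange}
\sum_{j=1}^N\alpha_j\,\pi(t_j)=\pi(0)\qquad\text{for every polynomial $\pi$ of degree less than }N.
\end{equation}
We define
\begin{equation}\label{eq:E}
\E_k:=\sum_{j=1}^N\alpha_j\E_k^{t_j},\qquad\E:=\sum_{j=1}^N\alpha_j\E^{t_j}.
\end{equation}
Since $\sum_j\alpha_j=1$, the operator $\E$ has all the properties listed in Theorem \ref{thm:L1}, and $\E_ku\to\E u$ in $\Leb^1(\Omega')$. Only the Sobolev bounds remain to be shown.

\subsection{Boundedness of $\E$}

\begin{lemma}\label{lem:derivative}
Let $1\leq m\leq M$ and $u\in\Sob^{m,1}(\Omega;\R^n)$. Then $|\D^m\E_ku|\leq c\,A_k(\D^mu)$ in $\Omega'$.
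\end{lemma}

\begin{proof}
\emph{Step 1: Polynomials are reproduced.} Let $P$ be a polynomial field of degree less than $M$, and write $h:=r_k(v+z)$. For fixed $x$ and $z$,
\[
\big((\Phi^k_{t,z})^*P\big)(x)=\adj\big(\Id+t\,\D h(x)\big)\,P\big(x+t\,h(x)\big).
\]
The right-hand side is a polynomial in $t$ of degree less than $N$, with value $P(x)$ at $t=0$. Applying \eqref{eq:Lagrange} and integrating against $\rho$, we get $\E_kP=P$ in $\Omega'$.

\emph{Step 2: Derivatives of the kernel.} Write $r=r_k$, and let $y$ lie in the closure of $\Bk(x)$, so that $|y-x|\leq Lr$. By \ref{R2} and $r\leq1$, the $\ell$-th $x$-derivatives of $q$, $v$, $r\,\D v$ and $\nabla r$ are bounded by $c\,r^{-\ell}$, and those of $r^{-n}$ by $c\,r^{-n-\ell}$, for all $\ell\geq0$. The chain and product rules, applied to \eqref{eq:kernel}, yield
\[
|\D_x^mK_k^t(x,y)|\leq c\,r^{-n-m}.
\]
For all other $y$, the kernel vanishes near $(x,y)$.

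\emph{Step 3: Conclusion.} Fix $x\in\Omega'$, and let $P$ be the polynomial of degree less than $m$ that \ref{T:Poincare} provides on $\Bk(x)$. By Step 1, $\D^m\E_kP=\D^mP=0$. Hence, by Step 2 and \ref{T:Poincare},
\[
|\D^m\E_ku(x)|=|\D^m\E_k(u-P)(x)|\leq\frac{c}{r_k(x)^{n+m}}\int_{\Bk(x)}|u-P|\dif y\leq c\,A_k(\D^mu)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
Let $u\in\Sob^{m,p}(\Omega;\R^n)\subset\Sob^{m,1}(\Omega;\R^n)$. By Lemmas \ref{lem:derivative} and \ref{lem:average}, the sequence $(\D^m\E_ku)_k$ is equi-integrable, and its $\Leb^p(\Omega')$-norms are at most $c\,\|\D^mu\|_{\Leb^p(\Omega)}$. By \ref{T:DP}, a subsequence converges weakly in $\Leb^1(\Omega')$ to a function with the same bound. Since $\E_ku\to\E u$ in $\Leb^1(\Omega')$, this function is the distributional derivative $\D^m\E u$ on all of $\Omega'$. This proves \eqref{eq:Sob}. The same argument for the lower orders, together with Theorem \ref{thm:L1}\ref{it:Lp}, shows that $\E u\in\Sob^{m,p}(\Omega';\R^n)$.
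\end{proof}

\begin{remark}
If $u\in\Leb^1(\Omega;\R^n)$ is solenoidal, then the fields $\E_ku$ are solenoidal, smooth near $\overline\Omega$, and converge to $u$ in $\Leb^1(\Omega)$. The density theorem used in \cite{GS} is thus a by-product. On the other hand, $\E$ depends on $M$, so it is not universal in the sense of \cite{Stein,HLZ,Licht26}.
\end{remark}

\section{Global extension and differential forms}\label{sec:further}

\subsection{Global extension}
Because $\E u$ is smooth outside $\overline\Omega$, cutting it off creates only a smooth error in the divergence. We remove this error by the classical Poincar\'e lemma with compact supports, cf.\ \cite[\S4]{BT}.

\begin{lemma}\label{lem:compact}
Let $O\subset\R^n$ be open and connected, and let $S\subset O$ be compact. There is a linear map $\mathcal R$ from smooth functions supported in $S$ to smooth fields supported in a fixed compact subset of $O$ such that $\|\mathcal Rf\|_{\Con^\ell}\leq c\,\|f\|_{\Con^\ell}$ for all $\ell$, and $\diver\mathcal Rf=f$ whenever $\int f=0$.
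\end{lemma}

\begin{proof}
For each open axis-parallel cube $Q\Subset O$, fix $\eta_Q(x)=\eta_1(x_1)\cdots\eta_n(x_n)\in\Con_c^\infty(Q)$ with $\int\eta_i=1$. For $f\in\Con_c^\infty(Q)$, put $f_0:=f$ and
\[
f_i(x):=\eta_1(x_1)\cdots\eta_i(x_i)\int_{\R^i}f(y,x_{i+1},\dots,x_n)\dif y.
\]
Then $f_{i-1}-f_i$ has integral zero in $x_i$. Let the $i$-th component of $\mathcal R_Qf$ be its primitive in $x_i$, starting from $-\infty$. Thus $\mathcal R_Qf\in\Con_c^\infty(Q;\R^n)$ and $\diver\mathcal R_Qf=f-\eta_Q\int f$.

If $Q$ and $Q'$ overlap and $\zeta\in\Con_c^\infty(Q\cap Q')$ has integral one, then $\eta_Q-\eta_{Q'}=\diver(\mathcal R_{Q'}\zeta-\mathcal R_Q\zeta)$. Since $O$ is connected, it follows that $\eta_Q-\eta_{Q'}$ is the divergence of a field in $\Con_c^\infty(O;\R^n)$ for any two cubes. Now cover $S$ by finitely many cubes $Q_i$, take $\varphi_i\in\Con_c^\infty(Q_i)$ with $\sum_i\varphi_i=1$ on $S$, and take $b_i\in\Con_c^\infty(O;\R^n)$ with $\diver b_i=\eta_{Q_i}-\eta_{Q_1}$. The field
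\[
\mathcal Rf:=\sum_i\Big(\mathcal R_{Q_i}(\varphi_if)+b_i\int\varphi_if\Big)
\]
has divergence $f-\eta_{Q_1}\int f$, and the bounds are immediate from the formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\E$ be given by \eqref{eq:E}. Choose $\chi\in\Con_c^\infty(\Omega'\setminus\{y_1,\dots,y_J\})$ with $\chi=1$ near $\overline\Omega$, and put $S:=\spt\nabla\chi$. We have $\diver g_j=\sigma\delta_{y_j}$, where $\sigma$ is the area of the unit sphere. Testing this with $(\chi-1)\mathbf 1_{O_i}\in\Con_c^\infty(O_i)$ gives $\int_{O_i}\nabla\chi\cdot g_j\dif x=\sigma\delta_{ij}$ for $1\leq i,j\leq J$. Define
\[
\lambda_j(u):=\frac1\sigma\int_{O_j}\nabla\chi\cdot\E u\dif x,\qquad w:=\E u-\sum_{j=1}^J\lambda_j(u)g_j,\qquad f:=\nabla\chi\cdot w.
\]
Then $\int_{O_j}f=0$ for $j\geq1$. By \eqref{eq:stationary}, $\E$ is given near $S$ by a fixed smooth kernel. So $f$ is smooth, supported in $S$, and $\|f\|_{\Con^M}\leq c\,\|u\|_{\Leb^1(\Omega)}$. With $\mathcal R_j$ from Lemma \ref{lem:compact} for $S\cap O_j\subset O_j$, we set
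\[
\widetilde\E u:=\chi w-\sum_{j=0}^J\mathcal R_j(\mathbf 1_{O_j}f).
\]
This field equals $w$ in $\Omega$ and is supported in a fixed ball. The required bounds follow from Theorems \ref{thm:L1} and \ref{thm:Sob} and Lemma \ref{lem:compact}. If $u$ is solenoidal, then $\diver(\chi w)=f$ in $\mathscr{D}'(\R^n)$. Hence $\int_{\R^n}f=0$, so that $\int_{O_0}f=0$ as well, and $\diver\widetilde\E u=0$.
\end{proof}

\subsection{Differential forms}
The same proof gives \cite[Prop.~9.1]{GS} together with its Sobolev analogue.

\begin{proposition}
Let $M\in\N$. There are linear extension operators $\E$ from differential forms of degree $0,\dots,n$ on $\Omega$ to such forms on $\Omega'$ which satisfy Theorem \ref{thm:L1}\ref{it:Lp} and \eqref{eq:Sob} for all $1\leq m\leq M$ and $1\leq p\leq\infty$. Moreover, $\mathrm d\E\omega=\E\,\mathrm d\omega$ in $\Omega'$ whenever $\omega$ and $\mathrm d\omega$ are integrable on $\Omega$.
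\end{proposition}

\begin{proof}
Use the usual pullback of forms in Definition \ref{def:Ekt}, and define $\E_k$ and $\E$ by \eqref{eq:E}. The matrix $\adj(\D\Phi)$ is then replaced by a matrix of minors of $\D\Phi$. It is polynomial of degree at most $n$ in $\D\Phi$ and equals the identity for $\D\Phi=\Id$. Nothing else about $\adj$ was used for the bounds and the convergence in Sections \ref{sec:L1} and \ref{sec:Sob}. With $\mathrm d\Phi^*=\Phi^*\mathrm d$ in place of \ref{T:Piola}, the mollification argument of Lemma \ref{lem:mollifier} gives $\mathrm d\E_k\omega=\E_k\,\mathrm d\omega$. Now let $k\to\infty$.
\end{proof}

\end{document}
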